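# D-brane field theory on compact curved spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Dirichlet 0-branes on a compact Riemannian manifold $M$. When $M$ has no conjugate points, we construct the bosonic action as a quotient of a theory on the covering space, to all orders in the fields and exactly in the curvature. The theory has one multiplet for each geodesic, with mass equal to its length. It agrees with the symmetrized trace at first order in the metric, and on a torus it reduces to Taylor's construction and its T-dual. For arbitrary $M$ we give a global theory of finitely many matrices with the geodesic spectrum below any cutoff smaller than the conjugate radius. We prove that this spectrum cannot be obtained for a larger cutoff.

&nbsp;

At low energies, parallel D-branes in flat space are governed by dimensionally reduced Yang-Mills theory [1]. Taylor [2] extended this description to a torus by placing images of the branes on the covering space and dividing by the lattice. He also noted the absence of a globally valid description on general compact spaces. His method has since been applied to noncommutative tori [3] and to other flat quotients [4], and analogous quotient conditions have been studied for Fuchsian groups [5].

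Work on curved spaces has been mostly local. Douglas [6] proposed axioms for the action, including the requirement that stretched strings have masses given by geodesic distance. He observed that there should be a string for every element of the fundamental group, but treated a single coordinate patch (see also [7]). The coupling linear in the metric is a symmetrized trace [8, 9]. De Boer and Schalm [10] added general covariance to these conditions and solved them explicitly through sixth order in the matrices. Brecher, Furuuchi, Ling and Van Raamsdonk [11] found the general form of a covariant action in terms of a transformation law for the matrices, which they constructed through fourth order. They restricted attention to spaces with unique geodesics, which excludes every compact space.

In this note we treat the global problem. As in [2], we consider the classical bosonic theory. Let $M$ be connected, with dimension $d\geq2$ and metric $g$. Given a cutoff $\Lambda\leq\infty$, we ask for the following form of Douglas's axioms.

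1. The action is a gauge invariant single trace, of the same form for every $N$.
2. The potential is nonnegative, and its zeros modulo gauge transformations form $M^N/S_N$, with the metric $g$ for each brane. For $k$ coincident branes, the leading action for the massless fields is the flat $U(k)$ action.
3. For two branes at any points $x,y$, the nonzero frequencies below $\Lambda$ of the modes connecting them are the lengths of the geodesics from $x$ to $y$ shorter than $\Lambda$. Each geodesic contributes $d-1$ modes.

Let $r_c$ be the conjugate radius, the infimum of the lengths of geodesics with conjugate endpoints. We prove three results.

**(A)** *If $M$ is complete and $r_c=\infty$, a quotient construction satisfies 1–3 with $\Lambda=\infty$. It depends only on the metric, has the symmetrized trace as its linear coupling, and gives the theory of [2] when $M$ is a flat torus. Its action is a formal power series in the fluctuations, with coefficients that are exact smooth functions of the brane positions.*

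**(B)** *If $M$ is closed and $\Lambda<r_c$, a smooth, globally defined Lagrangian for finitely many hermitian $N\times N$ matrices satisfies 1–3.*

**(C)** *If $M$ is closed and $\Lambda>r_c$, condition 3 fails in every theory whose frequencies below $\Lambda$ are discrete, have finite multiplicity, and depend continuously on $x,y$.*

Result (A) covers all manifolds of nonpositive curvature, including compact hyperbolic manifolds. Result (B) covers all closed manifolds, including Calabi-Yau spaces.

We first put the flat theory in a form that can be generalized. With $2\pi\alpha'=1$ and $D_t=\partial_t-i[A_0,\cdot\,]$, its Lagrangian is

$$
L=\frac1{2g_s}{\rm Tr}\Big(D_tX^aD_tX^a+\tfrac12[X^a,X^b][X^a,X^b]\Big).\tag{1}
$$

The difficulty in curved space is that deck transformations are nonlinear, and diffeomorphisms have no metric-independent action on matrices [10, 12]. We therefore replace $X$ by the collection of all Weyl-ordered functions $f^W(X)=\int dk\,\tilde f(k)e^{ik\cdot X}$. For $X={\rm diag}(x_I)+\delta X$, the Dyson series gives

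$$
f^W(X)_{I_0J}=\sum_{n\ge0}\ \sum_{I_1,\dots,I_n=J}\int_{\Delta_n}\!ds\ \partial_{a_1}\cdots\partial_{a_n}f\Big(\sum_{r=0}^n s_rx_{I_r}\Big)\,\delta X^{a_1}_{I_0I_1}\cdots\delta X^{a_n}_{I_{n-1}I_n},\tag{2}
$$

where $\Delta_n$ is the simplex of volume $1/n!$. This defines $f^W$ as a formal series for every smooth $f$. Each term is a compactly supported distribution in $f$, so identities such as gauge covariance can be checked on exponentials.

Write $f^W(X)=\int\rho(dx)f(x)$. Two identities that follow in this way are

$$
\delta\rho(f)=\iint\rho(dx)\,\delta X^a\,\rho(dy)\int_0^1dt\ \partial_af\big(tx+(1-t)y\big),\tag{3}
$$

$$
{\rm STr}\,\big(h_{ab}(X)U^aU^b\big)={\rm Tr}\iint\rho(dx)\,U^a\rho(dy)\,U^b\ \bar h_{ab}(x,y).\tag{4}
$$

Here STr is the symmetrized trace, and $\bar h$ is the average of $h$ over the segment from $y$ to $x$.

Now let $M=\tilde M/\Gamma$ be complete and without conjugate points. For every $m\in\tilde M$, the map $\exp_m$ is a diffeomorphism, with inverse $\log_m$. Two points $x,y\in\tilde M$ thus have a smooth midpoint $m=m(x,y)$, and the vector $v=\log_mx-\log_my$ has length equal to their distance. Define

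$$
\partial_af(x,y)=\int_{-1/2}^{1/2}dt\ \partial_a(f\circ\exp_m)(tv),\qquad
\bar g_{ab}(x,y)=\int_{-1/2}^{1/2}dt\ (\exp_m^*g)_{ab}(tv).\tag{5}
$$

These are tensors at $m$, unchanged under $x\leftrightarrow y$, and $\bar g$ is positive definite. They satisfy

$$
v^a\partial_af(x,y)=f(x)-f(y),\qquad \partial_a\log_m^b(x,y)=\delta_a^b,\qquad \bar g(v,\cdot)=g(v,\cdot),\tag{6}
$$

the last by the Gauss lemma.

Label the image branes by $I=(i,\gamma)$, with positions $x_I=\gamma x_i$ for $\gamma\in\Gamma$, and let $\rho_0(f)={\rm diag}\,f(x_I)$. By a *density* we mean a formal series $\rho=\rho_0+u$, with $u=\sum_{n\geq1}\epsilon^nu_n$. Each $u_n$ is a hermitian matrix of compactly supported distributions on $\tilde M$, with finitely many nonzero entries in each row. We impose

$$
\rho(1)=1,\qquad \rho_{\gamma I,\gamma J}(f)=\rho_{IJ}(f\circ\gamma).\tag{7}
$$

The second equation is the quotient condition, and it is linear in $\rho$. The field $A_0$ and the gauge parameters are $\Gamma$-invariant hermitian matrices with the same finiteness property. The trace runs over one image of each brane, and is cyclic on such matrices. At each order in $\epsilon$, all sums below are finite.

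The matrices $Y(m)=\rho(\log_m)$ are the normal coordinates of the branes about $m$. The use of such a matrix vector field, together with a matrix distribution, is taken from [11]. A general density has too many components, and we must select those which play the role of Weyl-ordered functions. We do so by performing the ordering at the midpoint of each string:

$$
\Pi(\rho)(f)=\iint\rho(dx)\ (f\circ\exp_m)^W\big(Y(m)\big)\ \rho(dy),\qquad m=m(x,y).\tag{8}
$$

The map $\Pi$ preserves hermiticity and (7), commutes with gauge transformations and isometries, and fixes diagonal point densities. In curved space it need not satisfy $\Pi^2=\Pi$. We take the configuration space to be its eventual image,

$$
\mathcal X=\bigcap_{n\geq1}{\rm Image}\,(\Pi^n).\tag{9}
$$

This space inherits all the symmetries of $\Pi$.

We claim that free coordinates on $\mathcal X$ are the vectors

$$
\xi_{IJ}=u_{IJ}(\log_{m_{IJ}})\in T_{m_{IJ}}\tilde M\otimes\mathbf C,\qquad m_{IJ}=m(x_I,x_J),
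$$

subject only to $\xi_{JI}=\bar\xi_{IJ}$ and $\Gamma$-equivariance. To see this, decompose

$$
u_{IJ}(f)=\xi^a_{IJ}\,\partial_af(x_I,x_J)+k_{IJ}(f).
$$

By (6), $k_{IJ}(\log_{m_{IJ}})=0$. Now linearize (8). At zeroth order the middle factor is $\rho_0(f)$, independent of $m$, so varying an outer factor gives a multiple of $u(1)=0$. By (2), varying the middle factor gives $\xi^a_{IJ}\partial_af(x_I,x_J)$. Hence $\Pi$ has the form

$$
(\xi,k)\mapsto\big(\xi+\alpha(\xi,k),\ \beta(\xi,k)\big),
$$

where $\alpha$ and $\beta$ begin at quadratic order.

The rest is the usual formal center manifold argument. A graph $k=\kappa(\xi)$, with $\kappa$ beginning at quadratic order, is invariant when

$$
\kappa\big(\xi+\alpha(\xi,\kappa(\xi))\big)=\beta(\xi,\kappa(\xi)).\tag{10}
$$

At order $n$, this expresses $\kappa_n$ in terms of lower coefficients, so there is a unique solution. On the graph, $\Pi$ acts by $\xi\mapsto\xi+O(\xi^2)$, which is invertible. The graph therefore lies in $\mathcal X$. Conversely, if $k-\kappa(\xi)=O(\epsilon^r)$, then after one application of $\Pi$ this difference is $O(\epsilon^{r+1})$. Thus $\mathcal X$ is exactly the graph, which proves the claim. Modulo $\Gamma$, we have one vector field for each geodesic in $M$ joining two branes.

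Each term of (8) is a sum over chains $I_0,\dots,I_n$ of a product of matrix elements, paired with a smooth function of $x_{I_0},\dots,x_{I_n}$. This form is preserved under composition, so it also holds for $\kappa$. The functions which appear are independent of $N$ and $\Gamma$.

We can now write the action. For a matrix distribution $u$ with $u(1)=0$, define

$$
(Ru)(f)=u(f)-\iint\rho(dx)\,u(\log^a_m)\,\rho(dy)\ \partial_af(x,y),\qquad
\Theta^au\,(m)=(u+Ru)(\log_m^a).\tag{11}
$$

The term $Ru$ will be needed only to obtain the symmetrized trace. Let $W(f,f')=i[\rho(f),\rho(f')]$. Let $F^{ab}(m)$ be the result of applying $\Theta^b$ to the argument $f'$ of $W$, and then $\Theta^a$ to the argument $f$. The Lagrangian on $\mathcal X$ is

$$
L=\frac1{2g_s}\big(Q(D_t\rho)-V\big),\tag{12}
$$

$$
Q(u)={\rm Tr}\iint\bar g_{ab}\ \rho(dx)\,\Theta^au\ \rho(dy)\,\Theta^bu,\qquad
V=\frac12{\rm Tr}\iint\bar g_{ac}\bar g_{bd}\ \rho(dx)\,F^{ab}\rho(dy)\,F^{cd}.
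$$

In these integrals $\bar g$ is evaluated at $(x,y)$, and $\Theta u$ and $F$ at $m(x,y)$.

The Lagrangian is real and gauge invariant. No choices were made in defining it, so it is generally covariant. By the chain structure above, it is a single trace whose vertices are sums over closed chains in $\tilde M$, modulo $\Gamma$. These are the contractible geodesic polygons in $M$. Condition 1 therefore holds.

The Lagrangians about different vacua are expansions of one theory. Indeed, let the $x_i$ depend on a parameter, set this parameter equal to $\epsilon$, and re-expand. Since (2) is the expansion of a single function of matrices, this operation commutes with $\Pi$ and with (11). It therefore preserves both (9) and (12).

To find the spectrum, we may put $\rho=\rho_0$ in the explicit factors of $\rho$ in (11), $Q$ and $V$. Then (6) shows that $(Ru)_{IJ}(\log_{m_{IJ}})=0$, so that

$$
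(\Theta u)_{IJ}(m_{IJ})=u_{IJ}(\log_{m_{IJ}}).\tag{13}
$$

Writing $v_{IJ}=v(x_I,x_J)$, we obtain the quadratic Lagrangian

$$
L_2=\frac1{2g_s}\sum_{I,J}\Big(|\dot\xi_{IJ}+iv_{IJ}A_{0,IJ}|^2-|v_{IJ}|^2|\xi_{IJ}|^2+|v_{IJ}\cdot\xi_{IJ}|^2\Big).\tag{14}
$$

Here $I$ runs over one image of each brane, and inner products are taken with $\bar g(x_I,x_J)$. For $v_{IJ}\ne0$, the component of $\xi_{IJ}$ along $v_{IJ}$ is pure gauge. The other $d-1$ components have frequency $\bar g(v_{IJ},v_{IJ})^{1/2}$, which by (6) is the length of the geodesic. This proves condition 3 with $\Lambda=\infty$.

Next consider the zeros of $V$. A gauge transformation with parameter $\lambda$ changes $\xi_{IJ}$ at leading order by $-i\lambda_{IJ}v_{IJ}$. We can therefore impose $v_{IJ}\cdot\xi_{IJ}=0$ order by order. Write $\xi=X+\zeta$, where $X$ contains the entries with $x_I=x_J$ and $\zeta$ contains the rest.

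When $\zeta=0$, the density is block diagonal, and each block is a power series in the $X^a$ with scalar coefficients. Every term of $W$ then contains a factor $[X^a,X^b]$. Moreover, in the block at a point $p$ we have exactly $W(\log^a_p,\log^b_p)=i[X^a,X^b]$.

For general $\xi$, let $\epsilon^r$ be the first order at which $\zeta$ or some $[X^a,X^b]$ is nonzero. Then $W=O(\epsilon^r)$, and (13) gives

$$
V=\epsilon^{2r}\Big(\sum_{I,J}|v_{IJ}|^2|\zeta_{r,IJ}|^2+\frac12\sum_{a,b}\big\|[X^a,X^b]_r\big\|^2\Big)+O(\epsilon^{2r+1}),\tag{15}
$$

where the subscript $r$ denotes the coefficient of $\epsilon^r$. The leading term is positive. Thus $V=0$ precisely when $\zeta=0$ and the $X^a$ commute.

Diagonalizing the $X^a$ gives the density of point branes at displaced positions, and for such densities $Q(\dot\rho)=\sum_ig(\dot x_i,\dot x_i)$. Permuting the branes, or replacing $x_i$ by an image, is a relabeling which commutes with $\Gamma$ and so is a gauge transformation. The moduli space is therefore $M^N/S_N$. Finally, for $\zeta=0$ the leading terms of (12) in each block are (1). This proves condition 2.

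We now compute the linear coupling. Take $g=\delta+h$ on $\mathbf R^d$. Each vertex involves only a bounded region, so its first variation in $h$ is well defined. Use $X^a=\rho(x^a)$ as coordinates on $\mathcal X$.

At $h=0$ we have $Y(m)=X-m$. Hence $\Pi(\rho)(f)=f^W(X)$, and $\mathcal X$ consists exactly of the Weyl densities. Also at $h=0$, we have $(Ru')(x^a)=0$ for every $u'$ with $u'(1)=0$, so $\Theta^au'=u'(x^a)$.

Suppose that $u(1)=0$ and that $u$ reduces at $h=0$ to a variation of a Weyl density. Put $U^a=u(x^a)$. By (3), $Ru=O(h)$, and consequently $(R^2u)(x^a)=O(h^2)$. On the other hand, (11) gives

$$
(R^2u)(f)=u(f)-\iint\rho(dx)\,\Theta^au\ \rho(dy)\ \partial_af(x,y).
$$

Write $\Theta^au=U^a+\theta^a[u]$ and $\partial_bx^a(x,y)=\delta_{ab}+e_{ab}$, where $\theta$ and $e$ are $O(h)$. Taking $f=x^a$, we find

$$
\iint\rho(dx)\big(\theta^a[u]+e_{ab}U^b\big)\rho(dy)=O(h^2).\tag{16}
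$$

From (5), $\bar g_{ab}=\delta_{ab}+e_{ab}+e_{ba}+\bar h_{ab}+O(h^2)$. All these kernels are symmetric under $x\leftrightarrow y$, so (16) cancels the terms in $Q$ containing $\theta$ against those containing $e$. By (4), what remains is

$$
Q(u)={\rm Tr}\,U^aU^a+{\rm STr}\,(h_{ab}U^aU^b)+O(h^2).
$$

This applies to $u=D_t\rho$, and also to $u_b(f)=i[\rho(f),X^b]$. To first order,

$$
F^{ab}=i[X^a,X^b]+\theta^a[u_b]-\theta^b[u_a],
$$

so the first order part of $V$ is that of $\sum_bQ(u_b)$. The resulting coupling is

$$
\delta L=\frac1{2g_s}{\rm STr}\ h_{ab}(X)\Big(D_tX^aD_tX^b+[X^a,X^c][X^b,X^c]\Big).\tag{17}
$$

This is the coupling of [8], with all of its multipole moments.

The computation at $h=0$ also shows that (12) is exactly (1) in flat space. For a translation $\gamma$ by a vector $c$, the quotient condition (7) becomes $X_{\gamma I,\gamma J}=X_{IJ}+c\,\delta_{IJ}$. We have thus recovered the construction of [2], with all its interactions. This completes the proof of (A).

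T-duality extends to any product $M=M'\times T^p$ with a flat torus. Let $\rho'$ be the restriction of $\rho$ to functions on $\tilde M'$, and let $X^j=\rho(x^j)$ in the torus directions. Midpoints and exponential maps factorize, so (8) acts on $\rho'$ by the map $\Pi'$ of $M'$ and leaves $X^j$ fixed. The independent variables are then $\rho'\in\mathcal X'$ and arbitrary $X^j$ obeying the quotient condition. The operation $\Theta$ and the metric $\bar g$ split in the same way, giving

$$
V=V'+\sum_jQ'\big(i[X^j,\rho']\big)-\tfrac12{\rm Tr}\,[X^j,X^k]^2.
$$

Under Fourier transformation, $\mathbf Z^p$-invariant matrices become functions on the dual torus. Their products become pointwise products, and $X^j$ becomes $i\partial_j+A_j$. The Lagrangian is the average over the dual torus of

$$
\frac1{2g_s}\Big(Q'(D_t\rho')-\sum_jQ'(D_j\rho')-V'-\tfrac12{\rm Tr}\,\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}\Big),\tag{18}
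$$

where $\mathcal F$ is the field strength of $A$. This is the gauge theory of wrapped $p$-branes with transverse space $M'$. For general $\Gamma$, the gauge parameters are matrices over the group algebra of $\Gamma$, which takes the place of the algebra of functions on the dual torus.

We turn to (B), where $M$ is any closed manifold. We will first construct the desired quadratic action as a smooth function of two points, and then realize it by a single trace. The idea of fitting masses with terms quadratic in commutators is due to Douglas [6]. Here the fit must be global and must accommodate several geodesics at once.

Fix $\Lambda<\Lambda_1<\Lambda_2<r_c$. Label a geodesic by its velocity $v$ at its midpoint $m$, so that its ends are $x=\exp_m(v/2)$ and $y=\exp_m(-v/2)$. Define $\partial_af(v)$ as in (5). For $|v|<r_c$, the map $v\mapsto(x,y)$ is a local diffeomorphism. By compactness, the number of geodesics of length at most $\Lambda_2$ joining two points is bounded by some $q$. Moreover, those of length at most $\Lambda_1$ joining a pair near $(x,y)$ are among the smooth continuations of those joining $x$ and $y$.

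Choose an embedding $\iota$ of $M$ in a Euclidean space. Let $E(v)$ be the vector of all monomials of degree less than $q$ in the components of $\iota(m)$ and $i\,d\iota(v)$. By polynomial interpolation, any $q$ distinct geodesics have linearly independent vectors $E(v)$. Define $J_v:T_mM\otimes\mathbf C\to\mathbf C^K$ by

$$
J_v\xi=\Big(\xi^a\partial_a\iota(v),\ \ E(v)\otimes d\iota\big(|v|^2\xi-(v\cdot\xi)v\big)\Big).\tag{19}
$$

We regard $\iota$ as an embedding in $\mathbf R^K$ by appending zeros. Then $J_{-v}=\bar J_v$ and $J_vv=w$, where $w=\iota(x)-\iota(y)$.

For each nonconstant geodesic with ends $x,y$ and length at most $\Lambda_2$, put $\mathcal V_v=J_v(v^\perp)$. Put $\mathcal V_*=\mathbf Cw$ if $x\neq y$, and $\mathcal V_*=d\iota(T_xM\otimes\mathbf C)$ if $x=y$. The second component of (19) shows that each $\mathcal V_v$ has dimension $d-1$, and that these spaces and $\mathcal V_*$ are linearly independent.

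Fix a length smaller than both $\Lambda$ and the injectivity radius, and call a geodesic *short* if it does not exceed this length. There is a smooth positive hermitian form $G(x,y)$ on $\mathbf C^K$ with two properties:

- The spaces $\mathcal V_*$ and $\mathcal V_v$, for $|v|\leq\Lambda_1$, are mutually orthogonal.
- For short $v$, the map $J_v$ is an isometry.

Such a form exists near each pair of points by linear independence. When there is a short geodesic, we treat the whole image of its $J_v$ as one summand. The conditions are affine in $G$, so a partition of unity gives a global solution. Averaging also ensures $G(y,x)=\overline{G(x,y)}$.

Let $P_*$ and $P_v$ be the $G$-orthogonal projections onto these spaces. Choose a smooth function $\mu$ with $\mu(s)=s$ for $s\leq\Lambda$, $\mu(s)>\Lambda$ for $s>\Lambda$, and $\mu(s)=\Lambda_1$ for $s\geq\Lambda_1$. For $x\neq y$, define the mass form

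$$
H=G\Big(\Lambda_1^2(1-P_*)-\sum_{|v|\le\Lambda_1}\big(\Lambda_1^2-\mu(|v|)^2\big)P_v\Big).\tag{20}
$$

It is smooth, because each term switches off smoothly at $|v|=\Lambda_1$. Its kernel is $\mathbf Cw$. Its nonzero eigenvalues below $\Lambda^2$, relative to $G$, are the squared geodesic lengths, each with multiplicity $d-1$.

Near the diagonal, let $v$ be the short geodesic and write $z=J_v\xi+\nu$, with $\nu$ orthogonal to the image of $J_v$. Then

$$
H(z)=|v\wedge\xi|^2+H'(\nu),\tag{21}
$$

where $H'$ is smooth and positive definite. So $H$ extends smoothly to $x=y$, with kernel $\mathcal V_*$ and the same description of its nonzero eigenvalues.

The fields are $K$ hermitian matrices $Z^A$. Choose a smooth vector-valued function $\phi$ on $\mathbf R^K$, constant outside a compact set, whose zero set is $\iota(M)$ and for which $\ker d\phi=d\iota(TM)$ there. A tubular neighborhood and a cutoff function provide one. Set

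$$
C(Z)=\big(i[Z^A,Z^B],\ \phi^W(Z)\big).
$$

Then $C=0$ exactly when the $Z^A$ commute and their joint eigenvalues lie on $\iota(M)$. About such a diagonal configuration, a fluctuation $z$ joining branes at $x$ and $y$ changes $C$ by

$$
Bz=(iw\wedge z,\ \partial\phi\,z),
$$

where $\partial\phi$ is the average of $d\phi$ over the segment from $\iota(y)$ to $\iota(x)$.

We need a smooth positive definite form $S(x,y)$ with $B^\dagger SB=H$. Away from the diagonal, $B$ and $H$ both have kernel $\mathbf Cw$, so local solutions exist.

Near the diagonal, consider the one-form $\tau_v(\xi)=\partial\phi\,J_v\xi$ in the variable $v$. It satisfies $\tau_v(v)=\phi(\iota x)-\phi(\iota y)=0$. It is also $O(|v|^2)$: the first component of (19) contributes an even function vanishing at $v=0$, and the second component is quadratic. The radial gauge formula

$$
(\tau_v)_b=v^a\int_0^1dt\ t\,(d\tau)_{ab}(tv)
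$$

then gives $\tau_v(\xi)=b_v(iv\wedge\xi)$, with $b_v$ smooth and $b_0=0$. It follows that $B(J_v\xi+\nu)=T_v(iv\wedge\xi,\nu)$, where

$$
T_v(\omega,\nu)=\big((J_v\wedge J_v)\,\omega+iw\wedge\nu,\ \ b_v\omega+\partial\phi\,\nu\big).
$$

The map $T_0(\omega,\nu)=((d\iota\wedge d\iota)\omega,\,d\phi\,\nu)$ is injective. For small $v$ we can therefore choose $S$ so that $T_v^\dagger ST_v$ is the form $|\omega|^2+H'(\nu)$. By (21), this gives $B^\dagger SB=H$. We glue the local solutions with a partition of unity, using only this last solution near the diagonal, and symmetrize as for $G$.

Choose a constant $c>0$ with $G>c$ and $S>c$ everywhere. Extend $(G-c)^{1/2}$ and $(S-c)^{1/2}$ to smooth compactly supported matrix functions $a_1,a_2$ on $\mathbf R^K\times\mathbf R^K$. Let them act on tuples of matrices by

$$
\hat a\,U=\iint dk\,dk'\ \tilde a(k,k')\,e^{ik\cdot Z}\,U\,e^{ik'\cdot Z}.
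$$

With $\|U\|^2=\sum{\rm Tr}\,U^\dagger U$, the Lagrangian is

$$
L=\frac1{2g_s}\Big(c\|D_tZ\|^2+\|\hat a_1D_tZ\|^2-c\|C\|^2-\|\hat a_2C\|^2\Big).\tag{22}
$$

This is a smooth, gauge invariant single trace for all hermitian $Z$, with positive definite kinetic term. Its potential vanishes exactly when $C=0$, so the moduli space is $M^N/S_N$. Its metric is $g$ because $J_0$ is an isometry.

At a diagonal vacuum, $(\hat aU)_{ij}=a(\iota x_i,\iota x_j)U_{ij}$. The quadratic Lagrangian is therefore

$$
\frac1{2g_s}\sum_{i,j}\big(G(\dot z_{ij}+iw_{ij}A_{0,ij})-H(z_{ij})\big),
$$

and (20) gives condition 3.

For branes coinciding at $x$, use normal coordinates and write $Z=\iota(x)+d\iota\,X+\frac12d^2\iota(X,X)+\nu$, with $X=O(s)$ and $\nu=O(s^2)$. Then $C=T_0(i[X,X],\nu)+O(s^3)$, and the potential is proportional to

$$
-\tfrac12{\rm Tr}\,[X^a,X^b]^2+H'(\nu)+O(s^5).
$$

Eliminating the massive fields $\nu$ leaves (1) at leading order. This proves (B).

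For (C) we use two classical facts about $\exp_x$. The conjugate vectors in $T_xM$ contain a dense subset which is a smooth hypersurface [13]. Also, $\exp_x$ is not injective on any neighborhood of a conjugate vector [13, 14]. The plan is to find a conjugate geodesic whose length is shared by no other geodesic with the same ends. The number of modes must then jump.

Suppose condition 3 holds with $\Lambda>r_c$. For some $x$, there is a smooth hypersurface $\mathcal C\subset T_xM$ of conjugate vectors shorter than $\Lambda$. Pass to a small open subset of $\mathcal C$ on which $\exp_x|_{\mathcal C}$ has constant rank. This rank must be $d-1$. Otherwise a continuum of geodesics would have the same ends, contradicting discreteness.

Set $\Phi(v)=(\exp_xv,|v|)$. After shrinking $\mathcal C$, its image $\Sigma=\Phi(\mathcal C)$ is a submanifold of codimension two in $M\times\mathbf R$. Let $u(v)$ be the final unit tangent of the geodesic with initial velocity $v$. The Gauss lemma gives

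$$
{\rm Image}\,d\Phi_v\subset\{(z,s):s=u(v)\cdot z\}.\tag{23}
$$

For $v\in\mathcal C$, the map $d\exp_x$ has rank $d-1$, so it maps $T_v\mathcal C$ onto its whole image. That image contains $u(v)$. By (23), the vector $(u(v),1)$ is therefore tangent to $\Sigma$.

At almost every point of $\Sigma$, we have $T\Sigma\subset{\rm Image}\,d\Phi_{v'}$ for *every* preimage $v'$ of that point. To prove this, take local coordinates $(\sigma,\psi_1,\psi_2)$ on $M\times\mathbf R$ in which $\Sigma$ is $\psi=0$. Sort the preimages according to the rank $j\in\{0,1,2\}$ of $d(\psi\circ\Phi)$. Near a preimage of rank $j$, some $j$ components of $\psi\circ\Phi$ cut out a smooth submanifold. This submanifold contains all nearby preimages of rank $j$, and at each of them its tangent space is $\ker d(\psi\circ\Phi)$. Countably many such submanifolds suffice. Sard's theorem, applied to $\sigma\circ\Phi$ on each of them, proves the assertion.

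Choose such a point $(y,\ell)=\Phi(v)$ with $v\in\mathcal C$. If $v'$ is any preimage, then $(u(v),1)$ lies in the image of $d\Phi_{v'}$, and (23) gives $u(v')\cdot u(v)=1$. The two geodesics have the same endpoint, final direction and length, so $v'=v$.

Hence the frequency $\ell$ has multiplicity exactly $d-1$ at $(x,y)$. By discreteness and continuity, a small interval around $\ell$ contains exactly $d-1$ frequencies for all $y'$ near $y$. But $\exp_x$ is not injective near $v$. There are thus points $y'$ arbitrarily close to $y$ which are joined to $x$ by two geodesics with lengths in this interval. Condition 3 then requires at least $2(d-1)$ frequencies, a contradiction. This proves (C).

Together, (A) and (C) show that a closed manifold carries a theory with the complete geodesic spectrum if and only if it has no conjugate points. By Green's theorem [15], such a manifold has nonpositive total scalar curvature, which vanishes only if the metric is flat. Among closed Ricci-flat manifolds, the complete spectrum found in [2] is therefore possible only for tori and their flat quotients. On K3 or a non-flat Calabi-Yau manifold, (B) and (C) identify $r_c$ as the supremum of the allowed cutoffs. Since $r_c$ can be much larger than the injectivity radius, this range can include many winding strings.

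Several questions remain. We have not addressed the convergence of the series in (A), or the borderline case $\Lambda=r_c<\infty$. Conditions 1–3 do not determine the action uniquely, and we do not claim that (12) matches string amplitudes beyond first order in the metric perturbation. The Lagrangian (22) needs no formal expansion, but it involves choices, and we have not imposed (17) on it. Finally, quantum corrections can lift the moduli space of a purely bosonic theory. An application to M-theory would require a supersymmetric extension on manifolds of special holonomy, which we have not constructed.
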